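\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{P}^1}
\newcommand{\M}{\mathcal{M}_{0,n}}
\newcommand{\Mb}{\overline{\mathcal{M}}_{0,n}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Conf}{\mathrm{Conf}_n}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[The complex hyperbolic volume of $\M$]{An elementary proof of the Koziarz--Nguyen formula for the complex hyperbolic volume of $\M$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koziarz and Nguyen expressed the volume of $\M$ for the metrics of Deligne--Mostow and Thurston as the self-intersection of a divisor on $\Mb$. We give a short proof of their formula. It rests on a rough bound for the area of a flat sphere and on Stokes' theorem, and it treats all real weights at once, including those for which the metric has cusps.
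\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 4$, and let $\mu=(\mu_1,\dots,\mu_n)$ be a vector of numbers in $(0,1)$ with sum $2$. A Riemann sphere with $n$ marked points carries a flat metric, unique up to scale, with cone angle $2\pi(1-\mu_s)$ at the $s$-th point. By the work of Deligne and Mostow~\cite{DM} and of Thurston~\cite{Th}, the periods of these flat metrics define a complex hyperbolic K\"ahler form $\Omega_\mu$ on the moduli space $\M$, whose dimension is $N:=n-3$. McMullen~\cite{McM} found the total volume by extending the Gauss--Bonnet formula to cone manifolds. Koziarz and Nguyen~\cite{KN} then showed that this volume is an intersection number on the Deligne--Mumford--Knudsen compactification $\Mb$. The purpose of this paper is to give a simpler proof of their theorem.

The statement requires some notation, which we take from~\cite{KN}. Let $\Pcal$ be the set of unordered partitions $\Scal=\{I_0,I_1\}$ of $\{1,\dots,n\}$ into two parts with at least two elements each. It indexes the irreducible components $D_\Scal$ of $\Mb\setminus\M$. The \emph{weight} of a set of indices is the sum of the corresponding $\mu_s$. We name the parts of each partition so that the weight $\mu_\Scal$ of $I_1$ is at most $1$. If both parts have weight $1$, we make an arbitrary choice once and for all. Finally, $\psi_s$ is the class of the cotangent line at the $s$-th marked point, and $K_{\Mb}$ is the canonical class.

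\begin{Theorem}[{\cite[Th.~1.1]{KN}}]\label{th:main}
Let $n\geq4$, and let $\mu_1,\dots,\mu_n\in(0,1)$ be real numbers with sum $2$. Put $\lambda_\Scal:=(|I_1|-1)(\mu_\Scal-1)+1$ and $D_\mu:=\sum_{\Scal\in\Pcal}\lambda_\Scal D_\Scal$. Then
\begin{align*}
\int_{\M}\Omega_\mu^N=\frac{\bigl(K_{\Mb}+D_\mu\bigr)^N}{(N+1)^N}
&=\frac1{(N+1)^N}\Biggl(\sum_{\Scal}\bigl(|I_1|-1\bigr)\Bigl(\mu_\Scal-\frac{|I_1|}{N+2}\Bigr)D_\Scal\Biggr)^N\\
&=\frac1{2^N}\Biggl(-\sum_{s=1}^n\mu_s\psi_s+\sum_\Scal\mu_\Scal D_\Scal\Biggr)^N.
\end{align*}
\end{Theorem}

We will obtain Theorem~\ref{th:main} from the following statement, by one choice of the coefficients. Another choice gives the second volume formula of~\cite{KN} (see Remark~\ref{rk:second}).

\begin{Theorem}\label{th:general}
With $\mu$ as above, let $a_{ij}=a_{ji}$, for $i\neq j$, be real numbers such that
\begin{equation}\label{eq:rows}
\sum_{j\neq i}a_{ij}=\mu_i\qquad\text{for } i=1,\dots,n.
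\end{equation}
Put $e_\Scal:=\sum_{\{i,j\}\subset I_1}a_{ij}$, the sum being over unordered pairs, and $E:=\sum_\Scal e_\Scal D_\Scal$. Then
\[
\int_{\M}\Omega_\mu^N=E^N.
\]
\end{Theorem}

The proof in~\cite{KN} finds an exact expression for $\Omega_\mu$ near every boundary point, by means of plumbing families, twisted homology and Thurston's surgery on flat surfaces. This expression shows that $\Omega_\mu$ is a singular K\"ahler--Einstein metric, and Bedford--Taylor theory then gives the volume. The second derivation in~\cite{KN}, through a line bundle of Kawamata~\cite{Kaw}, uses the same local expression. Both assume that no set of indices has weight exactly $1$, and reach the remaining weights by continuity.

For rational weights, the formula is also a special case of a theorem of Nguyen~\cite{Ng}. Its analytic input is a result of Costantini, M\"oller and Zachhuber~\cite{CMZ}, proved by estimating the curvature of the area metric on the space of multi-scale differentials. Related approaches to the volume are those of Tambasco~\cite{Ta}, through the CM line bundle on a GIT quotient, and of Costantini, M\"oller and Schwab~\cite{CMS}, through Euler characteristics.

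Our observation is that no local description of $\Omega_\mu$ is needed. The form $\Omega_\mu$ has an explicit global potential on $\M$, built from the area $\int_\C\prod_s|z-x_s|^{-2\mu_s}$. A computation in polar coordinates determines this potential near the boundary up to an error of size $\log\log$. Since $\Omega_\mu$ is positive, Stokes' theorem shows that such an error does not affect the volume, and the derivatives of the error never have to be estimated. The argument uses no currents and no approximation of the weights. Apart from the definition of $\Omega_\mu$, it quotes only the standard facts about $\Mb$ listed in Section~\ref{sec:divisors}. On the other hand, we do not reprove the finer local results of~\cite{KN}.

Several ingredients have earlier sources. When the $a_{ij}$ are rational and non-negative, the function $F$ of Section~\ref{sec:potential} is the area of a pluricanonical section constructed in~\cite[Sec.~8]{KN} after Kawamata~\cite{Kaw}, and that case of Theorem~\ref{th:general} is obtained there. The component selected in Lemma~\ref{lm:chart} is the $\mu$-principal component of~\cite[Sec.~5]{KN}, with ties allowed. That lemma is a local form of the well-known passage from stable curves to semistable configurations (see~\cite{DM,Ha}). Proposition~\ref{prop:potential} is an elementary instance of a general feature of fiber integrals in log Calabi--Yau families (see Kim~\cite{Kim}). Lastly, it is a familiar principle of pluripotential theory that mildly singular potentials lose no mass~\cite{GZ,BEGZ}, and we claim no novelty for the statement of Proposition~\ref{prop:stokes}. Its proof combines the integration by parts of Chern, Levine and Nirenberg~\cite{CLN} with almost plurisubharmonic cut-off functions, of the kind used to extend positive currents~\cite{Si}.

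\subsection*{Outline}
\begin{enumerate}
\item Section~\ref{sec:background} recalls the definition of $\Omega_\mu$ and the facts about $\Mb$ that we use.
\item In Section~\ref{sec:chart} we represent the curves near a boundary point by configurations in $\C$ in which only sets of weight at most $1$ collide.
\item In Section~\ref{sec:potential} we bound the area of such configurations, and deduce the growth of a potential of $\Omega_\mu$.
\item In Section~\ref{sec:volume} we integrate by parts and prove the two theorems.
\end{enumerate}

\section{Background on the metric and on boundary divisors}\label{sec:background}

We normalize $d^c$ so that $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. The Chern form of a Hermitian line bundle is then $-dd^c\log\|\sigma\|^2$, where $\sigma$ is any local holomorphic section without zeros.

\subsection{The complex hyperbolic metric}
Let $\Conf\subset\C^n$ be the set of $n$-tuples of distinct points. The natural map $q:\Conf\to\M$ is a surjective holomorphic submersion. For $x\in\Conf$, set
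\[
A(x):=\int_\C\prod_{s=1}^n|z-x_s|^{-2\mu_s}\,d^2z,
\]
where $d^2z$ is the Lebesgue measure. This is the area of the flat sphere defined by the multivalued form $\eta_x:=\prod_s(z-x_s)^{-\mu_s}dz$.

The metric is constructed as follows~\cite[Prop.~2.19, 2.20, Lem.~3.5, Prop.~3.9]{DM}. Locally in $x$, the cohomology class $[\eta_x]$ is a holomorphic function with values in a Hermitian space of signature $(1,N)$, and its square norm is $A(x)$ up to a positive constant. In a suitable basis we can thus write
\[
[\eta_x]=f(x)\cdot(1,w(x)),\qquad A=|f|^2(1-\|w\|^2),
\]
where $f$ is holomorphic and nowhere zero, and $w$ takes values in the unit ball of $\C^N$. The map $w$ descends to a local chart of $\M$. By definition, $\Omega_\mu$ is the pullback under $w$ of the positive form $-dd^c\log(1-\|w\|^2)$, which is the Chern form of the tautological line bundle on the ball. This is the normalization of~\cite{KN}. All that we need to retain is
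\begin{equation}\label{eq:def}
q^*\Omega_\mu=-dd^c\log A\qquad\text{and}\qquad\Omega_\mu\geq0.
\end{equation}

\subsection{Divisors on $\Mb$}\label{sec:divisors}
We refer to~\cite{Kn,Ke,ACG} for the following classical facts.
\begin{itemize}
\item[(i)] $\Mb$ is a projective manifold. The dual graph of the stable curve $C_m$ represented by $m\in\Mb$ is a tree. Each node of $C_m$ splits the marked points into two sets, and this gives a bijection between the nodes and the partitions $\Scal$ such that $m\in D_\Scal$.
\item[(ii)] For distinct $i,j,k,l$, the cross-ratio
\[
\frac{(x_i-x_j)(x_k-x_l)}{(x_i-x_l)(x_k-x_j)}
\]
extends to the morphism $\Mb\to\overline{\mathcal M}_{0,4}\simeq\CP$ that forgets the other points and stabilizes. Its divisor of zeros is the sum, with multiplicities one, of the $D_\Scal$ such that $\Scal$ separates $\{i,j\}$ from $\{k,l\}$.
\item[(iii)] For distinct $i,j,k$, the class $\psi_i$ is the sum of the $D_\Scal$ such that $\Scal$ separates $i$ from $\{j,k\}$.
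\item[(iv)] $K_{\Mb}\equiv\sum_s\psi_s-2\sum_\Scal D_\Scal$.
\end{itemize}
Here and below, $\equiv$ denotes equality in $H^2(\Mb,\R)$. Adding the relations (iii) for $(i,j,k)$ and for $(j,i,k)$ gives
\begin{equation}\label{eq:psi}
\psi_i+\psi_j\equiv\sum_{\Scal\text{ separates } i\text{ from } j}D_\Scal.
\end{equation}

\section{Configurations near boundary points of $\Mb$}\label{sec:chart}

We call $y\in\C^n$ \emph{semistable} if, for every $z\in\C$, the set $\{s:\ y_s=z\}$ has weight at most $1$.

\begin{Lemma}\label{lm:chart}
Every $m\in\Mb$ has a neighborhood $\Ucal$ with a holomorphic map $x=(x_1,\dots,x_n):\Ucal\to\C^n$ such that
\begin{itemize}
\item[a)] for $p\in\Ucal\cap\M$, we have $x(p)\in\Conf$ and $q(x(p))=p$;
\item[b)] $x(m)$ is semistable;
\item[c)] for $i\neq j$, the divisor of $x_i-x_j$ is the restriction to $\Ucal$ of $\sum_{\Scal:\,\{i,j\}\subset I_1}D_\Scal$.
\end{itemize}
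\end{Lemma}

\begin{proof}
Orient each edge of the dual tree of $C_m$ from the side of $I_1$ to the side of $I_0$. A tree has more vertices than edges, so some vertex has no outgoing edge. Let $C^0$ be the corresponding component. Let $y_s\in C^0$ be the $s$-th marked point if that point lies on $C^0$, and otherwise the node of $C^0$ that leads to it. We identify $C^0$ with $\CP$ in such a way that all the $y_s$ lie in $\C$.

Call \emph{blocks} the non-empty fibers of $s\mapsto y_s$. By stability there are at least three of them. By the choice of $C^0$, each block is either a singleton or the set $I_1$ of a node lying on $C^0$. Hence $y$ is semistable. For a node not lying on $C^0$, the indices on the side away from $C^0$ form a proper subset of a block. This subset has weight less than $1$, so it is again $I_1$. Therefore
\begin{equation}\label{eq:block}
\text{if } m\in D_\Scal,\text{ then } I_1\text{ is contained in a block.}
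\end{equation}

Choose three indices in three different blocks. Represent each $p\in\M$ by the unique configuration $x(p)\in(\CP)^n$ such that $x_s(p)=y_s$ for these three indices. Each of the other $x_s$ is a fixed M\"obius function of the cross-ratio of the $s$-th point with the three chosen ones. By (ii) it extends to a morphism $\Mb\to\CP$, whose value at $m$ is $y_s$. Take $\Ucal$ so small that the $x_s$ are finite on $\Ucal$, that $x_i-x_j$ has no zero on $\Ucal$ when $i,j$ lie in different blocks, and that $\Ucal$ meets only those $D_\Scal$ which contain $m$. Then a) and b) hold.

If $i$ and $j$ lie in different blocks, both divisors in c) are zero, by~\eqref{eq:block}. If they lie in the same block, pick $k$ in a second block and $l$ in a third. On $\Ucal$, the cross-ratio in (ii) is $x_i-x_j$ times a unit. By~\eqref{eq:block}, a partition $\Scal$ with $m\in D_\Scal$ separates $\{i,j\}$ from $\{k,l\}$ if and only if $\{i,j\}\subset I_1$. So c) follows from (ii).
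\end{proof}

\section{A potential of $\Omega_\mu$ and its growth near the boundary}\label{sec:potential}

\subsection{The area near a semistable configuration}
For $x\in\Conf$, let $\eps(x)$ be the smallest of the numbers $1$ and $|x_i-x_j|$, $i\neq j$.

\begin{Lemma}\label{lm:area}
Let $y\in\C^n$ be semistable. There is $c>0$ such that, for all $x\in\Conf$ close enough to $y$,
\[
c^{-1}\leq A(x)\leq c\Bigl(1+\log\frac1{\eps(x)}\Bigr).
\]
\end{Lemma}

\begin{proof}
Near $y$, all the $|x_s|$ are less than some constant $b$. The integrand of $A$ is then at least $(|z|+b)^{-4}$, which gives the lower bound.

For the upper bound, it suffices to fix $s$ and to integrate over the set of $z$ for which $x_s$ is a nearest point of the configuration. Put $r:=|z-x_s|$ and $\eps:=\eps(x)$. For every $t$ we have
\[
|z-x_t|\geq r\qquad\text{and}\qquad|z-x_t|\geq\tfrac12|x_s-x_t|.
\]
Where $r\geq1$, the integrand is at most $r^{-4}$, and this part contributes at most $\pi$. Suppose that $r\leq1$. The factors with $y_t\neq y_s$ are bounded, uniformly for $x$ near $y$. The other indices $t\neq s$ have total weight at most $1-\mu_s$, and they satisfy $|z-x_t|\geq\frac12\max(r,\eps)$. Since $\max(r,\eps)\leq1$, the integrand is at most a constant times $r^{-2\mu_s}\max(r,\eps)^{2\mu_s-2}$. We conclude by
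\[
\int_0^1r^{-2\mu_s}\max(r,\eps)^{2\mu_s-2}\,r\,dr=\frac1{2-2\mu_s}+\log\frac1\eps.\qedhere
\]
\end{proof}

\subsection{The potential}
For each $\Scal$, let $\sigma_\Scal$ be a section of $\mathcal O(D_\Scal)$ with divisor $D_\Scal$, and choose a smooth Hermitian metric for which $\|\sigma_\Scal\|\leq1$. Set
\[
\rho_\Scal:=-\log\|\sigma_\Scal\|^2\geq0,\qquad\rho:=\sum_\Scal\rho_\Scal.
\]
The function $\rho:\M\to[0,\infty)$ is proper, and $dd^c\rho_\Scal$ extends to a smooth closed form $\theta_\Scal$ on $\Mb$ in the class of $D_\Scal$. Let $a_{ij}$, $e_\Scal$ and $E$ be as in Theorem~\ref{th:general}. The form $\theta:=\sum_\Scal e_\Scal\theta_\Scal$ represents the class of $E$.

\begin{Proposition}\label{prop:potential}
There are a smooth real function $u$ on $\M$ and a constant $c$ such that
\[
\Omega_\mu=\theta+dd^cu\qquad\text{and}\qquad|u|\leq c+\log(1+\rho).
\]
\end{Proposition}

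\begin{proof}
Consider on $\Conf$ the function
\[
F(x):=A(x)\prod_{i<j}|x_i-x_j|^{2a_{ij}}.
\]
Let $g$ be a M\"obius transformation such that all the $g(x_s)$ are finite. Recall that $|g(z)-g(z')|^2=|g'(z)|\,|g'(z')|\,|z-z'|^2$. As $\sum\mu_s=2$, a change of variables gives $A(gx)=A(x)\prod_s|g'(x_s)|^{-\mu_s}$. By~\eqref{eq:rows}, the product over $i<j$ is multiplied by $\prod_s|g'(x_s)|^{\mu_s}$. Hence $F$ descends to $\M$. Since each $\log|x_i-x_j|^2$ is pluriharmonic on $\Conf$, \eqref{eq:def} gives $\Omega_\mu=-dd^c\log F$. So the function
\[
u:=-\log F-\sum_\Scal e_\Scal\rho_\Scal
\]
satisfies $\Omega_\mu=\theta+dd^cu$.

By compactness, it is enough to bound $u$ near a given point $m\in\Mb$. Let $x$ be the map of Lemma~\ref{lm:chart}. By c), near $m$ we have
\begin{equation}\label{eq:dist}
-\log|x_i-x_j|^2=\sum_{\Scal:\,\{i,j\}\subset I_1}\rho_\Scal+O(1).
\end{equation}
Multiplying by $a_{ij}$ and summing over $i<j$, we find
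\[
u=-\log A(x)+O(1).
\]
It also follows from~\eqref{eq:dist} that $\log(1/\eps(x))\leq\rho+O(1)$. As $x(m)$ is semistable, Lemma~\ref{lm:area} gives the required bound.
\end{proof}

\section{Volumes as intersection numbers}\label{sec:volume}

\subsection{General setting}
We now show that a potential with this growth does not change the total volume.

\begin{Proposition}\label{prop:stokes}
Let $M$ be the complement of a divisor in a compact K\"ahler manifold $X$ of dimension $N$. Let $\rho:M\to[0,\infty)$ be a smooth proper function such that $dd^c\rho$ extends smoothly to $X$. Let $\theta$ be a smooth closed real $(1,1)$-form on $X$, and $u$ a smooth real function on $M$ such that
\[
\Omega:=\theta+dd^cu\geq0\qquad\text{and}\qquad|u|\leq c+\log(1+\rho)
\]
for some constant $c$. Then $\int_M\Omega^N=\int_X\theta^N$.
\end{Proposition}

\begin{proof}
Fix a K\"ahler form $\omega$ on $X$ so large that $\omega+\theta$ is K\"ahler and $\omega\geq3\,dd^c\rho$. For $L>0$, put
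\[
\chi_L:=(1-\rho/L)_+^3,
\]
where $t_+=\max(t,0)$. This function is of class $C^2$, is supported in the compact set $\{\rho\leq L\}\subset M$, and increases to $1$ as $L\to\infty$. Moreover,
\[
dd^c\chi_L=\frac6{L^2}(1-\rho/L)_+\,d\rho\wedge d^c\rho-\frac3L(1-\rho/L)_+^2\,dd^c\rho\geq-\frac\omega L.
\]
So the form $\alpha_L:=dd^c\chi_L+\omega/L$ is semi-positive.

We prove by induction on $k=0,\dots,N$ that
\begin{equation}\label{eq:induction}
\int_M\Omega^k\wedge\beta=\int_X\theta^k\wedge\beta\qquad\text{for every product $\beta$ of $N-k$ K\"ahler forms on $X$.}
\end{equation}
The case $k=0$ is clear, and the case $k=N$ is the proposition.

Assume~\eqref{eq:induction} for some $k<N$. Let $\gamma$ be a product of $N-k-1$ K\"ahler forms, and put $R:=\Omega^k\wedge\gamma$. This is a smooth closed form on $M$, and its product with any semi-positive $(1,1)$-form is non-negative. Apply~\eqref{eq:induction} to $\omega\wedge\gamma$ and to $(\omega+\theta)\wedge\gamma$. We see that $V:=\int_M\omega\wedge R$ is finite and, by subtraction, that $\theta\wedge R$ is absolutely integrable, with
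\begin{equation}\label{eq:mixed}
\int_M\theta\wedge R=\int_X\theta^{k+1}\wedge\gamma.
\end{equation}
Since $\chi_L$ has compact support and $R$ is closed of bidegree $(N-1,N-1)$, Stokes' theorem gives $\int_M\alpha_L\wedge R=V/L$ and
\[
\int_M\chi_L\,dd^cu\wedge R=\int_Mu\,dd^c\chi_L\wedge R=\int_{\{\rho\leq L\}}u\,\Bigl(\alpha_L-\frac\omega L\Bigr)\wedge R.
\]
Both $\alpha_L\wedge R$ and $\frac\omega L\wedge R$ are non-negative with total mass $V/L$. Therefore
\[
\biggl|\int_M\chi_L\,\Omega\wedge R-\int_M\chi_L\,\theta\wedge R\biggr|\leq\frac{2V}L\bigl(c+\log(1+L)\bigr).
\]
Let $L\to\infty$, using monotone convergence for the first integral and dominated convergence for the second. We get $\int_M\Omega\wedge R=\int_M\theta\wedge R$. Together with~\eqref{eq:mixed}, this is~\eqref{eq:induction} for $k+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:general}}
By Proposition~\ref{prop:potential} and the positivity of $\Omega_\mu$, Proposition~\ref{prop:stokes} applies to $X=\Mb$, $M=\M$ and $\Omega=\Omega_\mu$. It yields $\int_{\M}\Omega_\mu^N=\int_{\Mb}\theta^N=E^N$.\qed

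\subsection{Proof of Theorem~\ref{th:main}}
The numbers
\[
a_{ij}:=\frac1{n-2}\Bigl(\mu_i+\mu_j-\frac2{n-1}\Bigr)
\]
satisfy~\eqref{eq:rows}, because $\sum_{j\neq i}(\mu_i+\mu_j)=(n-2)\mu_i+2$. So the volume is $E^N$, and it remains to write the class of $E$ in three ways. For a partition $\Scal$, put $k:=|I_1|$. Recall that $N+1=n-2$ and $N+2=n-1$.

First, summing $a_{ij}$ over the pairs contained in $I_1$ gives
\begin{equation}\label{eq:E1}
(N+1)E=\sum_\Scal(k-1)\Bigl(\mu_\Scal-\frac k{n-1}\Bigr)D_\Scal.
\end{equation}

Next, multiply~\eqref{eq:psi} by $a_{ij}$ and sum over $i<j$. By~\eqref{eq:rows}, the left side becomes $\sum_s\mu_s\psi_s$, and the coefficient of $D_\Scal$ on the right becomes $\sum_{i\in I_1,\,j\in I_0}a_{ij}=\mu_\Scal-2e_\Scal$. Thus
\begin{equation}\label{eq:E2}
2E\equiv-\sum_s\mu_s\psi_s+\sum_\Scal\mu_\Scal D_\Scal.
\end{equation}

Finally, the plain sum of the relations~\eqref{eq:psi} is $(n-1)\sum_s\psi_s\equiv\sum_\Scal k(n-k)D_\Scal$. Using (iv) and $\lambda_\Scal-2=(k-1)\mu_\Scal-k$, we obtain
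\begin{equation}\label{eq:E3}
K_{\Mb}+D_\mu\equiv\sum_\Scal\Bigl(\frac{k(n-k)}{n-1}-k+(k-1)\mu_\Scal\Bigr)D_\Scal=(N+1)E,
\end{equation}
where the last equality follows from~\eqref{eq:E1}. The $N$-th powers of \eqref{eq:E3}, \eqref{eq:E1} and~\eqref{eq:E2} give the three formulas of the theorem.\qed

\begin{Remark}\label{rk:second}
Cut the circle $\R/2\Z$ into consecutive arcs $J_1,\dots,J_n$ of lengths $\mu_1,\dots,\mu_n$, and let $a_{ij}$ be the length of $J_i\cap(J_j+1)$. These numbers are symmetric, and they satisfy~\eqref{eq:rows} because no arc meets its own translate by $1$. For $i<j$ they are given by
\[
a_{ij}=\Bigl(\min\Bigl\{\mu_i,\ \mu_j,\ \sum_{s=i}^{j}\mu_s-1,\ 1-\sum_{s=i+1}^{j-1}\mu_s\Bigr\}\Bigr)_+.
\]
With this choice, $E$ is the effective divisor $D_\sigma$ of~\cite[Th.~1.2]{KN}. So that theorem also follows from Theorems~\ref{th:main} and~\ref{th:general}.
\end{Remark}

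\begin{Remark}
As a check on the normalization, take $n=4$ and $\mu=(\frac12,\frac12,\frac12,\frac12)$. The three boundary points are cusps, each $e_\Scal$ in~\eqref{eq:E1} equals $\frac16$, and the formula gives $\frac12$. On the other hand, $-dd^c\log(1-|w|^2)$ is $\frac1{4\pi}$ times the area form of curvature $-1$ on the disc, and the hyperbolic sphere with three cusps has area $2\pi$.
\end{Remark}

\end{document}
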